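# A short proof of the coherence theorem for elementary amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes, Kielak, Kropholler and Leary classified the finitely generated coherent elementary amenable groups by reducing to the soluble case, which is due to Bieri–Strebel and Groves. We give a short direct proof that does not assume the soluble case. Homological coherence forces every value of a modular homomorphism to be an integer or the reciprocal of an integer. A subgroup of $\mathbb Q_{>0}$ with this property is cyclic.

## 1. Introduction

A group is *coherent* if its finitely generated subgroups are finitely presented, and *homologically coherent* if they are of type $\mathrm{FP}_2$. A ring is *coherent* if its finitely generated left ideals are finitely presented.

The *elementary amenable* groups form the smallest class that contains all finite and all abelian groups and is closed under extensions and directed unions. This class is also closed under subgroups and quotients, and it contains no non-abelian free group [Ch].

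**Theorem** (Hughes–Kielak–Kropholler–Leary [HKKL]). *For a finitely generated elementary amenable group $G$, the following are equivalent:*

1. *$G$ is coherent;*
2. *$G$ is homologically coherent;*
3. *$\mathbb ZG$ is coherent;*
4. *$G$ is virtually polycyclic, or is a properly ascending HNN extension with virtually polycyclic vertex group.*

### Previous work

Bieri and Strebel [BS79] proved the theorem for soluble groups, and Groves [Gr] obtained part of that case independently. As recounted in [HKKL], Bieri and Strebel first prove that $G$ has finite Prüfer rank, and then apply results of Mal'cev and the theory of nilpotent groups.

The only proof of the general case known to me is that of [HKKL]. It obtains the main implication, (2) ⇒ (4), in three stages.

* It shows that $G$ is virtually soluble, using a transfinite hierarchy of "cascading" groups.
* It applies the theorem of [BS79] to a subgroup of finite index.
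* It passes back to $G$, using a generalised Hirsch–Plotkin radical and the Bieri–Neumann–Strebel invariant.

Coherence of $G$ and of $\mathbb ZG$ are also deduced from [BS79].

### What is new

The contribution of this paper is the proof. One statement about indices of subgroups (Proposition 3), applied twice in the usual induction over elementary amenable groups, replaces all three stages. The proof does not pass through virtual solubility. It uses no Prüfer rank, Mal'cev theory, radicals or Σ-invariants, and no result of [HKKL], [BS79] or [Gr]. In particular, it reproves the soluble case.

The new argument is in Sections 3 and 4. Sections 2 and 5 give direct proofs of the remaining ingredients. These include the splitting theorem of [BS78], on which [HKKL] also relies.

### Conventions and background

We write **VP** for "virtually polycyclic". A group is **LVP** if all its finitely generated subgroups are VP. We use the following standard facts.

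* VP groups are finitely presented and satisfy the ascending chain condition on subgroups. They are closed under subgroups, quotients and extensions. An infinite VP group has a finite-index subgroup that maps onto $\mathbb Z$. See [Sg].
* The Hirsch length $h$ of VP groups is additive in extensions. If $Q\le P$, then $h(Q)\le h(P)$, with equality exactly when $[P:Q]<\infty$. See [Sg].
* If $B$ is VP, then $\mathbb ZB$ is Noetherian (Hall [Ha]).
* If $F$ is free of finite rank and $F/N$ is of type $\mathrm{FP}_2$, then the relation module $N/N'$ is finitely generated over $\mathbb Z[F/N]$. See [Br].

We also use Britton's lemma, and the fact that a group acting freely on a tree is free [Se].

For any group $G$, let $h(G)$ be the supremum of the Hirsch lengths of its VP subgroups. Note that a group with an LVP subgroup of finite index is LVP.

## 2. Two known lemmas

We first restate condition (4).

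**Lemma 1.** *A group $G$ satisfies (4) if and only if $G=\langle B,t\rangle$ for a VP subgroup $B$ and an element $t$ with $tBt^{-1}\le B$. Such a group is finitely presented, its derived subgroup $G'$ is LVP, and $h(G)<\infty$.*

*Proof.* "Only if" is clear, taking $t=1$ when $G$ is VP. Conversely, the ascending union $K=\bigcup_{n\ge0}t^{-n}Bt^n$ is a normal LVP subgroup, and $G/K$ is cyclic. Hence $G'\le K$ is LVP and $h(G)\le h(B)+1$.

If $G/K$ is finite, then $G$ is LVP and finitely generated, so it is VP. Suppose $G/K$ is infinite. Every element of the abstract HNN extension of $B$ along $b\mapsto tbt^{-1}$ has the form $t^{-i}bt^j$ with $b\in B$ and $i,j\ge0$. Such an element is trivial in $G$ only if $i=j$ and $b=1$. So $G$ is that HNN extension. If it is not properly ascending, then $G=B\rtimes\mathbb Z$ is VP. In every case $G$ is finitely presented. ∎

Homological coherence will be used only through the following property of a group $G$, which clearly passes to subgroups.

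> **(∗)** If $t\in G$ normalises a subgroup $M\le G$, then every finite subset of $M$ lies in a finitely generated subgroup $B\le M$ such that $tBt^{-1}\le B$ or $t^{-1}Bt\le B$.

**Lemma 2** (Bieri–Strebel; see [BS78, Theorem A]). *A homologically coherent group with no non-abelian free subgroup satisfies (∗).*

*Proof.* Let $X\subseteq M$ be finite, and put $H=\langle X,t\rangle$. If the cyclic group $H/(H\cap M)$ is finite, take $B=H\cap M$. So assume that it is infinite.

Write $H=F/N$, where $F$ is free on $X\cup\{t\}$. Choose finitely many relators $r_j\in N$ that generate the module $N/N'$. They have exponent sum zero in $t$. So, for some $n\ge1$, they are words in the elements $t^ixt^{-i}$ with $x\in X$ and $|i|\le n$. In $H$, put
$$B=\langle t^iXt^{-i}:-n\le i\le n\rangle,\qquad S=\langle t^iXt^{-i}:-n\le i<n\rangle,\qquad T=tSt^{-1}.$$
Then $X\subseteq B\le M$ and $S,T\le B$.

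Let $E$ be the HNN extension of $B$ along the isomorphism $S\to T$ given by conjugation by $t$. The map $F\to H$ factors through a surjection $F\to E$ that sends $t$ to the stable letter and kills every $r_j$. The kernel of $E\to H$ is the image of $N$, so it is perfect. It meets every conjugate of $B$ trivially, so it acts freely on the Bass–Serre tree and is free. It is therefore trivial, and $E=H$.

If $S$ and $T$ were both proper subgroups of $B$, we could choose $b\in B\setminus(S\cup T)$. By Britton's lemma, $t$ and $btb^{-1}$ would then generate a free group of rank two. Hence $S=B$ or $T=B$. These give $tBt^{-1}\le B$ and $t^{-1}Bt\le B$, respectively. ∎

We record one consequence of (∗). Suppose that $G$ is finitely generated and satisfies (∗), and that $G/N\cong\mathbb Z$. Then there are $t\in G$ and a finitely generated subgroup $B\le N$ such that
$$G=\langle B,t\rangle,\qquad tBt^{-1}\le B,\qquad N=\bigcup_{n\ge0}t^{-n}Bt^n. \tag{†}$$
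Indeed, write $G=\langle X,t\rangle$ with $X\subseteq N$ finite, apply (∗), and invert $t$ if necessary. The displayed union is normal in $G$, lies in $N$, and has quotient generated by $t$. So it equals $N$.

## 3. The modular homomorphism

The map $\Delta$ below is the usual modular homomorphism of a commensurated subgroup, familiar from generalised Baumslag–Solitar groups. Property (∗) controls both its image and its kernel.

**Proposition 3.** *Let $G$ satisfy (∗), and let $L$ be a normal LVP subgroup with $h(L)<\infty$. Then $G$ has a normal subgroup $D\ge L$ such that:*

(a) *$G/D$ is trivial or infinite cyclic;*

(b) *if $L\le H\le D$ and $H/L$ is LVP, then $H$ is LVP.*

*Proof.* Call a subgroup $P\le L$ *full* if it is finitely generated and $h(P)=h(L)$. Full subgroups exist, and their $G$-conjugates are full. If $P$ is full and $P\le E\le L$ with $E$ finitely generated, then $E$ is full and $[E:P]<\infty$.

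For full subgroups $P$ and $Q$, define
$$(P:Q)=\frac{[E:Q]}{[E:P]}\in\mathbb Q_{>0},$$
where $E\le L$ is any finitely generated subgroup containing both. This does not depend on $E$, and it is the ordinary index when $Q\le P$. It is invariant under simultaneous conjugation, and $(P:Q)(Q:S)=(P:S)$.

For $g\in G$, put
$$\Delta(g)=(P:gPg^{-1}).$$
This does not depend on the full subgroup $P$, since
$$(P:gPg^{-1})=(P:Q)\,(Q:gQg^{-1})\,(gQg^{-1}:gPg^{-1})$$
and the outer factors cancel. Computing $\Delta(g_2)$ with $P$ and $\Delta(g_1)$ with $g_2Pg_2^{-1}$ gives $\Delta(g_1g_2)=\Delta(g_1)\Delta(g_2)$. If $g\in L$, we may choose $P$ to contain $g$, so $\Delta(g)=1$. Thus $D=\ker\Delta$ is a normal subgroup containing $L$.

(a) Let $g\in G$. Apply (∗) to $g$, to $M=L$, and to a finite generating set of a full subgroup. We obtain a full subgroup $B$ such that one of $B$ and $gBg^{-1}$ contains the other. Hence $\Delta(g)$ or $\Delta(g)^{-1}$ is an integer. So $\Delta(G)$ misses the interval $(1,2)$. It is therefore a discrete subgroup of $\mathbb R_{>0}$, and is trivial or infinite cyclic.

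(b) The conclusion is local, so we may assume that $H/L$ is VP. We use induction on $h(H/L)$. If $H/L$ is finite, then $H$ is LVP. Otherwise, after passing to a finite-index subgroup containing $L$, we have $H=M\rtimes\langle t\rangle$ with $L\le M$ and $h(M/L)=h(H/L)-1$. By induction, $M$ is LVP.

Any finite subset of $H$ lies in $\langle X,t\rangle$ for some finite $X\subseteq M$. Enlarge $X$ to include generators of a full subgroup of $L$. By (∗), after inverting $t$ if necessary, $X$ lies in a finitely generated subgroup $B\le M$ with $tBt^{-1}\le B$. This subgroup $B$ is VP. We compare it with $tBt^{-1}$.

* *They have the same intersection with $L$.* The subgroup $P=B\cap L$ is finitely generated and contains a full subgroup, so it is full. The index of $tBt^{-1}\cap L=tPt^{-1}$ in $P$ is $\Delta(t)=1$.
* *They have the same image in $H/L$.* Otherwise the images of $t^{-n}Bt^n$, for $n\ge0$, would form a strictly ascending chain in the VP group $H/L$.

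Since $tBt^{-1}\le B$, it follows that $tBt^{-1}=B$. So $\langle B,t\rangle=B\rtimes\langle t\rangle$ is VP, and it contains the given finite subset. ∎

## 4. Proof that (2) implies (4)

**Proposition 4.** *Let $G$ be a finitely generated group satisfying (∗). Let $N$ be a normal subgroup with $G/N$ finite or infinite cyclic. If every finitely generated subgroup of $N$ satisfies (4), then so does $G$.*

*Proof.* The group $N$ is an ascending union of $G$-conjugates of a single finitely generated subgroup $C$. To see this, take $C=N$ if $G/N$ is finite, and use (†) otherwise. By Lemma 1, $C'$ is LVP and $h(C)<\infty$. Hence $N'$ is LVP and $h(N)=h(C)<\infty$.

Apply Proposition 3 to $G$ with $L=N'$, obtaining $D_1$. Put $K=N\cap D_1$, which is normal in $G$. Since $K/N'$ is abelian, $K$ is LVP by (b). Also $h(K)\le h(N)<\infty$. By (a), $N/K$ is cyclic, so $G/K$ is VP.

Apply Proposition 3 again with $L=K$, obtaining $D_2$. Since $D_2/K$ is VP, $D_2$ is LVP by (b). If $D_2=G$, then $G$ is VP. Otherwise $G/D_2\cong\mathbb Z$, and (†) gives $G=\langle B,t\rangle$ with $tBt^{-1}\le B$ and $B\le D_2$ finitely generated. Then $B$ is VP, and Lemma 1 applies. ∎

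It remains to make the standard reduction to finite and cyclic extensions (compare [Ch, Os]).

Let $\mathcal X$ be the class of groups in which every finitely generated subgroup satisfying (∗) satisfies (4). This class is closed under directed unions. Let $\mathcal Y$ be the class of groups $Q$ with the following property: whenever $E/N\cong Q$ and $N\in\mathcal X$, we have $E\in\mathcal X$.

All finite and all cyclic groups lie in $\mathcal Y$. Indeed, if $G\le E$ is finitely generated and satisfies (∗), then Proposition 4 applies to $G$ and $G\cap N$. Taking preimages in $E$ shows that $\mathcal Y$ is closed under extensions and directed unions. So $\mathcal Y$ contains all abelian groups, and hence all elementary amenable groups. Taking $N=1$ shows that $\mathcal Y\subseteq\mathcal X$.

Now let $G$ be finitely generated, elementary amenable and homologically coherent. Then $G\in\mathcal X$, and $G$ satisfies (∗) by Lemma 2. Therefore $G$ satisfies (4). ∎

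## 5. The remaining implications

### (1) ⇒ (2)

Finitely presented groups are of type $\mathrm{FP}_2$.

### (3) ⇒ (2)

Let $H\le G$ be finitely generated, with augmentation ideal $I_H$. The right $\mathbb ZH$-module $\mathbb ZG$ is free, hence faithfully flat. So $\mathbb ZG\otimes_{\mathbb ZH}I_H$ is isomorphic to the finitely generated left ideal $\mathbb ZG\cdot I_H$, and is finitely presented. By faithful flatness, $I_H$ is finitely presented. That is, $H$ is of type $\mathrm{FP}_2$.

### (4) ⇒ (1)

Take $B$, $t$ and $K$ as in Lemma 1 and its proof, and let $H\le G$ be finitely generated. Since $H/(H\cap K)$ is cyclic, we can write $H=\langle X,s\rangle$, where $X\subseteq H\cap K$ is finite and $s=kt^n$ with $k\in K$ and $n\ge0$.

Replacing $B$ by $t^{-m}Bt^m$ for large $m$, we may assume that $B$ contains $X$ and $k$. Then $sBs^{-1}\le B$. So the VP group $C=H\cap B$ satisfies $sCs^{-1}\le C$ and $H=\langle C,s\rangle$. By Lemma 1, $H$ is finitely presented.

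### (4) ⇒ (3)

We use a leading-term argument, as in Hilbert's basis theorem. For general coherence results of this kind, see [Åb].

If $G$ is VP, then $\mathbb ZG$ is Noetherian and hence coherent. Otherwise, take $B$, $t$ and $K$ as above, so that $G/K\cong\mathbb Z$. Put $R=\mathbb ZG$ and $A=\mathbb ZB$. Then $A$ is Noetherian and $tA\subseteq At$. The ring $R$ is graded as $\bigoplus_{d\in\mathbb Z}R_d$, where $R_d$ is spanned by $t^dK$. Each $R_d$ is a free right $A$-module. All tensor products below are over $A$.

Let $I$ be a finitely generated left ideal of $R$. Every element of $G$ has the form $t^{-i}bt^j$ with $b\in B$ and $i,j\ge0$. So left multiplication by a large power of $t$ moves the generators of $I$ into $A+At+\dots+At^n$ for some $n\ge1$. Put
$$V=I\cap(A+At+\dots+At^n),\qquad U=I\cap(A+At+\dots+At^{n-1}).$$
These are finitely presented left $A$-modules, since $A$ is Noetherian, and $tU\subseteq V$. Multiplication gives a surjection
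$$\mu\colon R\otimes V\to I$$
from a finitely presented $R$-module. It suffices to show that $\ker\mu$ is finitely generated.

The map
$$\delta\colon U\to\ker\mu,\qquad \delta(u)=1\otimes u-t^{-1}\otimes tu,$$
is $A$-linear because $tAt^{-1}\subseteq A$. So its image generates a finitely generated $R$-submodule $W$. We claim that $W=\ker\mu$.

Multiplication identifies $R_d\otimes At^j$ with $R_{d+j}$. Tensor the flat module $R_d$ with the inclusion $V\subseteq\bigoplus_{j=0}^nAt^j$, and with the exact sequence $0\to U\to V\to At^n$. This gives, respectively:

(i) $\mu$ embeds $R_d\otimes V$ in $R_d\oplus\dots\oplus R_{d+n}$;

(ii) if $y\in R_d\otimes V$ and $\mu(y)$ has zero component in degree $d+n$, then $y\in R_d\otimes U$.

Let $z=z_c+\dots+z_d\in\ker\mu$, with $z_i\in R_i\otimes V$. We show that $z\in W$ by induction on $d-c$. If $d=c$, then $z=0$ by (i). If $d>c$, then only $z_d$ contributes to $\mu(z)$ in degree $d+n$. By (ii), $z_d=\sum_j r_j\otimes u_j$ with $r_j\in R_d$ and $u_j\in U$. Modulo $W$, we may replace $z_d$ by
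$$\sum_j r_jt^{-1}\otimes tu_j\in R_{d-1}\otimes V,$$
which lowers $d-c$. This proves the claim, so $I$ is finitely presented.

The proof of the theorem is complete. ∎
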